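\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{pr}{Proposition}
\newtheorem{de}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{them}{Theorem}
\newtheorem{co}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\title{Existence of connections on locally trivial\\ quantum principal fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calow and Matthes (\cite{CM}) described the connections on a locally trivial
quantum principal fibre bundle by local connection forms. They showed that
connections exist if there are two charts and the transition functions preserve
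the calculus on the structure group. For an arbitrary Hopf algebra with
bijective antipode, we determine all right covariant calculi for which every
bundle has a connection. The answer is one condition on the right ideal of the
calculus, and it is the same for every number $n\geq 3$ of charts. For two
charts the answer is a strictly weaker condition, which we also determine. As
examples, we treat linear algebraic groups and $SL_q(N)$, and we construct
bundles which have no connection.
\end{abstract}
{\small MSC: 58B32, 16T05, 46L87\\
Keywords: quantum principal bundle, right covariant calculus, connection,
strong connection}

\section{Introduction}
A gauge theory needs a supply of connections. On a smooth principal bundle this
supply comes from a partition of unity. Over a quantum space there is in general
no partition of unity, and the differential calculus on the structure group has
to be chosen. It is therefore a basic question which choices guarantee that
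connections exist.

We answer this question for the bundles introduced by Budzy\'nski and Kondracki
\cite{BK}, which are glued from finitely many trivial pieces. Calow and Matthes
\cite{CM} equipped such a bundle with a differential structure, built from
arbitrary calculi on the pieces of the base and a right covariant calculus on
the Hopf algebra $H$. The latter is given by a right ideal $R$. Their central
result identifies connections with families of local connection forms which
vanish on $R$ and satisfy a gluing equation. At the end of their Section 4 they
solve this equation under two assumptions: the covering has two elements, and
$R$ is invariant under conjugation by the transition functions.

The other existence results known to us concern special calculi. Hajac,
Kr\"ahmer, Matthes and Zieli\'nski \cite{HKMZ} proved that a comodule algebra
covered by finitely many principal pieces is principal. It therefore has a
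strong connection \cite{Haj,BH}, which settles the case of universal calculi.
The theory of Brzezi\'nski and Majid \cite{BM} and its recent continuations
\cite{BGS,AFLW} require a bicovariant calculus on $H$. There connections are
splittings of an Atiyah sequence, and Schneider's theorem \cite{Sch} turns their
existence into a projectivity question. Over a compact manifold, Durdevic
\cite{Dur} developed a theory of connections for ``admissible'' calculi, which
are compatible with the classical subgroup of $H$ and with its Lie algebra. The
idea of using connections with values in this Lie algebra is taken from his work.

Our aim is to remove both assumptions of \cite{CM} as far as this is possible.
Existence without any assumption turns out to be false, and we find the exact
condition. For finitely generated $H$, with classical subgroup $G$, it reads as
follows.
\begin{quote}
For each $r\in R$ there is a polynomial map $\xi:G\to R$ such that, for all
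$g\in G$, the conjugate of $\xi(g)$ by $g$ lies in $R$, and the restrictions of
$\xi(g)$ and $r$ to $G$ have the same differential at the unit.
\end{quote}
If this holds, every bundle has a connection, for every finite complete covering
and all calculi on the pieces of the base. If it fails, one explicit bundle with
three charts has none.

The paper is arranged as follows. Section \ref{s2} recalls the bundles of
\cite{CM}. In Section \ref{s3} we compute the horizontal one-forms on an overlap
for arbitrary $R$. This makes the gluing equation explicit; in \cite{CM} these
forms are computed only for invariant $R$.

Section \ref{s4} contains the main results. Theorem \ref{t1} shows, for a given
bundle, that the only obstructions to making the local forms vanish on an
invariant subspace lie on the double overlaps. Theorem \ref{t2} is the
classification. It applies to every commutative Hopf quotient of $H$ through
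which the transition functions factor.

Section \ref{s5} gives examples. We list the linear algebraic groups for which
every calculus satisfies the condition. We show that it holds for all finite
dimensional calculi on $SL_q(N)$ with tangent space in $U_q(\mathfrak{sl}_N)$,
and that it fails for a two dimensional calculus on $SL_q(2)$. The appendix
states the result of \cite{HKMZ} which we use.

Algebras are unital and over $\C$, and $H$ is a Hopf algebra with bijective
antipode. We write $H^+=\ker\ve$ and $\Delta h=h_1\ot h_2$, and $*$ denotes
convolution. Statements of \cite{CM} are numbered as in its preprint of February
2000.

\section{Locally trivial quantum principal fibre bundles}\label{s2}
Ideals $J_1,\dots,J_n$ with zero intersection form a covering of an algebra $B$.
Put $B_i=B/J_i$ and $B_{ij}=B/(J_i+J_j)$, with canonical maps $\pi_i:B\to B_i$
and $\pi^i_j:B_i\to B_{ij}$. The covering is complete if every family $(b_i)$
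with $\pi^i_j(b_i)=\pi^j_i(b_j)$ comes from an element of $B$.

\begin{de}[\cite{CM}]
A locally trivial quantum principal fibre bundle with $n$ charts, briefly a
bundle, is a right $H$-comodule algebra $\cP$ with the following data: a
complete covering $J_1,\dots,J_n$ of its algebra $B$ of coinvariants, and
surjective homomorphisms of comodule algebras $\chi_i:\cP\to B_i\ot H$. It is
required that $\chi_i(b)=\pi_i(b)\ot1$ for $b\in B$, and that the $\ker\chi_i$
form a complete covering of $\cP$.
\end{de}
By \cite[Propositions 2 and 3]{CM}, each of $\chi_i$ and $\chi_j$ identifies
$\cP/(\ker\chi_i+\ker\chi_j)$ with $B_{ij}\ot H$, and
\begin{equation}\label{trans}
(\pi^i_j\ot\id)\chi_i=\phi_{ij}(\pi^j_i\ot\id)\chi_j,\qquad
\phi_{ij}(b\ot h)=b\,\tau_{ji}(h_1)\ot h_2 .
\end{equation}
The transition functions $\tau_{ij}$ are homomorphisms from $H$ to the centre of
$B_{ij}$, and $\tau_{ji}=\tau_{ij}S$. In equations on an overlap we suppress the
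projections to the overlap.

If $g$ is a homomorphism from $H$ to the centre of an algebra $C$, then so is
its convolution inverse $g^{-1}=gS=gS^{-1}$. We define
\[
\Ad_g:C\ot H^+\to C\ot H^+,\qquad c\ot h\mapsto c\,g(h_1S(h_3))\ot h_2 .
\]
This map is $C$-linear with inverse $\Ad_{g^{-1}}$. We abbreviate
$\Ad_{ij}=\Ad_{\tau_{ij}}$. A linear map from $H^+$ to a left $C$-module is
extended $C$-linearly to $C\ot H^+$ without change of notation.

The following bundles will supply all our counterexamples to existence.

\begin{lem}\label{star}
Let $Z$ be a commutative algebra, and let $g_1,\dots,g_n:H\to Z$ be
homomorphisms, $n\geq2$. There is a bundle $\cP(g_1,\dots,g_n)$ with commutative
base such that $B_i=Z[t_i]$, $B_{ij}=Z$ and $\tau_{ij}=g_i^{-1}*g_j$ for
$i\neq j$.
\end{lem}
\pf Let $B=Z[t_1,\dots,t_n]/(t_it_j:i\neq j)$ and $J_i=(t_j:j\neq i)$. An
element of $B$ is a family of polynomials in $Z[t_i]$ with a common constant
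term, so the covering is complete. Put $\cP=B\ot H$ and
$\chi_i(b\ot h)=\pi_i(b)g_i(h_1)\ot h_2$. Then $\chi_i$ is $\pi_i\ot\id$
followed by an automorphism of the comodule algebra $B_i\ot H$. Hence it is onto
with kernel $J_i\ot H$, and these kernels form a complete covering. Equation
(\ref{trans}) becomes $g_i=g_j*\tau_{ji}$. \eop

\section{Differential structures and the gluing equation}\label{s3}
Only one-forms will matter. Let $\Omega^1$ denote universal one-forms, and put
$\eta(h)=S^{-1}(h_2)dh_1$. A right covariant calculus $\Gamma^1(H)$ is the
quotient of $\Omega^1(H)$ by the subbimodule generated by $\eta(R)$, where
$R\subset H^+$ is a right ideal (\cite{Wor}, \cite[Appendix]{CM}). The map
$k\ot h\mapsto k\eta(h)$ identifies $H\ot H^+/R$ with $\Gamma^1(H)$. The forms
$\eta(h)$ are coinvariant, and
\begin{equation}\label{eta}
dk=k_2\eta(k_1),\qquad \eta(h)k=k_2\eta(hk_1)\qquad(h\in H^+,\ k\in H).
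\end{equation}
The tangent space of the calculus is $T=\{X\in H^*:X(1)=0,\ X(R)=0\}$. We fix
$R$. For $g$ and $C$ as above, we put
\[
\cR_g=\{\xi\in C\ot R:\ \Ad_g\,\xi\in C\ot R\}.
\]

A differential structure on a bundle is given by $\Gamma(H)$ and by calculi
$\Gamma(B_i)$. The one-forms on the $i$-th chart are
\[
\Lambda_i=(\Gamma^1(B_i)\ot H)\oplus(B_i\ot\Gamma^1(H)).
\]
Let $N_i$ be the kernel of the surjection $\Omega^1(\cP)\to\Lambda_i$ induced by
$\chi_i$, and let $\Lambda_{ij}=\Omega^1(\cP)/(N_i+N_j)$. The covering
completion $\Gamma^1_c(\cP)$ consists of the families
$(\gamma_i)\in\bigoplus_i\Lambda_i$ which agree in every $\Lambda_{ij}$. A
family is horizontal if $\gamma_i\in\Gamma^1(B_i)\ot H$ for all $i$.

\begin{de}[\cite{CM}]
A (left) connection is a left $\cP$-linear, $H$-colinear projection of
$\Gamma^1_c(\cP)$ onto the horizontal forms which preserves the kernel of each
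map $\Gamma^1_c(\cP)\to\Lambda_i$.
\end{de}
Left and right connections are in bijection \cite[Proposition 13]{CM}, so we
consider only left ones.

Let $M_{ij}=M_{ji}\subset\Lambda_{ij}$ be the span of the forms $b\,db'$ with
$b,b'\in B$. This is the space $\Gamma^1_m(B_{ij})$ of \cite{CM}. Let $M^0_{ij}$
be the quotient of $\Omega^1(B_{ij})$ by the relations of $\Gamma^1(B_i)$, those
of $\Gamma^1(B_j)$, and
\[
[c,d\tau_{ij}(h)]=0\qquad(c\in B_{ij},\ h\in H).
\]
Differentiating $[c,\tau_{ij}(h)]=0$ shows that $\tau_{ij}(H)$ commutes with all
of $M^0_{ij}$. Consequently the map $\theta_{ij}=\tau_{ij}*d\tau_{ji}:H\to
M^0_{ij}$ satisfies
\begin{equation}\label{der}
\theta_{ij}(hk)=\theta_{ij}(h)\ve(k)+\ve(h)\theta_{ij}(k).
\end{equation}

\begin{pr}\label{overlap}
For every $R$ one has
\[
M_{ij}=M^0_{ij}/\theta_{ij}(\cR_{\tau_{ij}}),
\]
and multiplication embeds $M_{ij}\ot H$ into $\Lambda_{ij}$.
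\end{pr}
\pf Write $C=B_{ij}$ and $\phi=\phi_{ij}$. We use $\chi_i$ to regard
$\Lambda_{ij}$ as a calculus over $C\ot H$. It is defined by the relations of
the $i$-th chart together with the $\phi$-images of those of the $j$-th chart
\cite[Propositions 4 and 6]{CM}. These are
\begin{itemize}
\item[(a)] the relations of $\Gamma^1(B_i)$ and of $\Gamma^1(B_j)$;
\item[(b)] $[c,dh]=0$ and $[c,d\phi(h)]=0$ for $c\in C$, $h\in H$;
\item[(c)] $\eta(r)=0$ and $\phi(\eta(r))=0$ for $r\in R$.
\end{itemize}
Modulo the first relations in (b),
\[
[c,d\phi(h)]=[c,d\tau_{ji}(h_1)]h_2,\qquad
[c,d\phi(h_1)]S(h_2)=[c,d\tau_{ji}(h)].
\]
Thus (a) and (b) define the product calculus
$\Lambda=(M^0_{ij}\ot H)\oplus(C\ot\Omega^1(H))$. The same computation, applied
to $\phi$ and $\phi^{-1}$, shows that $\phi$ induces an automorphism of
$\Lambda$. As a left $C\ot H$-module we identify
\[
\Lambda=(M^0_{ij}\oplus(C\ot H^+))\ot H,\qquad
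m\ot k+c\ot k\eta(h)\leftrightarrow(m,c\ot h)\ot k .
\]
By (\ref{eta}), the subbimodule generated by $\eta(R)$ is generated by $\eta(R)$
already as a left module. It equals
\begin{equation}\label{sub1}
\{(0,\xi):\xi\in C\ot R\}\ot H .
\end{equation}
For $h\in H^+$ and $\xi=\Ad_{ji}(1\ot h)$ we compute
\begin{align*}
\phi(\eta(h))&=(\tau_{ij}(h_4)\ot S^{-1}(h_3))\,d(\tau_{ji}(h_1)\ot h_2)\\
&=\tau_{ij}(h_2)d\tau_{ji}(h_1)\ot1+\tau_{ji}(h_1)\tau_{ij}(h_3)\ot\eta(h_2)
=(\theta_{ij}(\xi),\xi)\ot1 .
\end{align*}
The last step uses
$\theta_{ij}(\xi)=\tau_{ji}(h_1)\tau_{ij}(h_4)\tau_{ij}(h_2)d\tau_{ji}(h_3)$.
The image of (\ref{sub1}) under $\phi$ is therefore
\begin{equation}\label{sub2}
\{(\theta_{ij}(\xi),\xi):\xi\in\Ad_{ji}(C\ot R)\}\ot H .
\end{equation}
Now $\Lambda_{ij}$ is the quotient of $\Lambda$ by the sum of (\ref{sub1}) and
(\ref{sub2}). Since $\cR_{\tau_{ij}}=(C\ot R)\cap\Ad_{ji}(C\ot R)$, this sum
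meets $M^0_{ij}\ot H$ in $\theta_{ij}(\cR_{\tau_{ij}})\ot H$. \eop

\noindent Remark: For the bundles of Lemma \ref{star}, with the K\"ahler calculi
on the $B_i$, the module $M^0_{ij}$ is the module $\Omega_Z$ of K\"ahler
differentials of $Z$.\medskip

The next statement is \cite[Propositions 10 and 12]{CM}. We include a short
derivation, because we shall apply it to ideals with no invariance property.

\begin{pr}\label{local}
Connections correspond bijectively to families of linear maps
$A_i:H^+\to\Gamma^1(B_i)$ such that $A_i(R)=0$ and
\begin{equation}\label{glue}
A_i=A_j\circ\Ad_{ij}+\theta_{ij}\quad\mbox{in }M_{ij}\qquad(i\neq j).
\end{equation}
\end{pr}
\pf A connection induces left linear colinear projections $\hor_i$ of
$\Lambda_i$ onto $\Gamma^1(B_i)\ot H$. Such a projection corresponds to a map
$A_i$ with $A_i(R)=0$, by $\hor_i(1\ot\eta(h))=-A_i(h)\ot1$. Put $A_i(1)=0$.
Then
\[
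\hor_i\,d(b\ot h)=db\ot h-bA_i(h_1)\ot h_2 .
\]
A family $(\hor_i)$ defines a connection exactly when it maps $\Gamma^1_c(\cP)$
into itself. Two forms in $\Lambda_i$ and $\Lambda_j$ which agree in
$\Lambda_{ij}$ come from one element of $\Omega^1(\cP)$. By left linearity, the
condition is therefore that $\hor_i\,d\chi_i(f)$ and $\hor_j\,d\chi_j(f)$ agree
in $M_{ij}\ot H$ for all $f\in\cP$. For $\chi_j(f)=b\ot h$ this reads, by
(\ref{trans}),
\[
d(b\tau_{ji}(h_1))\ot h_2-b\tau_{ji}(h_1)A_i(h_2)\ot h_3
=(db)\tau_{ji}(h_1)\ot h_2-bA_j(h_1)\tau_{ji}(h_2)\ot h_3 .
\]
As $\chi_j$ is onto, it is equivalent to
$\tau_{ji}*A_i=A_j*\tau_{ji}+d\tau_{ji}$, which is (\ref{glue}). \eop

\section{Existence of connections}\label{s4}
Fix a surjective Hopf algebra map $p:H\to K$ onto a commutative Hopf algebra. A
bundle is called a $K$-bundle if its transition functions factor through $p$.
The induced maps on $K$ are again written $\tau_{ij}$. If $K$ is the
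abelianization of $H$, every bundle is a $K$-bundle.

The map $\Ad_p$ defines a left coaction
\[
H^+\to K\ot H^+,\qquad h\mapsto h_{-1}\ot h_0=p(h_1S(h_3))\ot h_2 .
\]
Its subcomodules are called invariant subspaces. Put
\[
V=K^+/(K^+)^2,\qquad \delta:K\to V,\quad \delta(k)=k-\ve(k)1+(K^+)^2 .
\]
We write $\delta$ also for $\delta p$ and for $\id\ot\delta p$. The Lie algebra
$\g$ of $K$ is $V^*$, regarded as a subspace of $H^*$ by means of $\delta$. Let
$L_0=H^+\cap\ker\delta$. The adjoint coaction of $K$ on itself is multiplicative,
so it preserves $(K^+)^2$. Hence $L_0$ is invariant. For a $K$-bundle,
(\ref{der}) gives $\theta_{ij}(L_0)=0$.

We first construct a substitute for a partition of unity, together with one
solution of (\ref{glue}). The passage to $K$ in the proof is a reduction of the
structure group in the spirit of \cite{BK,HRZ}.

\begin{lem}\label{pu}
For a $K$-bundle with any differential structure there are linear maps
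$u_i:K\to B_i$ and $\alpha_i:K\to\Gamma^1(B_i)$ such that $u_i(1)=1$,
$\alpha_i(1)=0$, and, on the overlaps,
\[
u_i=u_j*\tau_{ji},\qquad
\alpha_i=\tau_{ij}*\alpha_j*\tau_{ji}+\tau_{ij}*d\tau_{ji}.
\]
\end{lem}
\pf Let $Q$ be the image of $\cP$ in $\bigoplus_iB_i\ot K$ under the maps
$(\id\ot p)\chi_i$. It is a right $K$-comodule algebra. Its projections onto the
$B_i\ot K$ are surjective, and their kernels have zero intersection. By
Proposition \ref{hkmz} in the appendix, $Q$ has a strong connection
$\ell(k)=\ell^1(k)\ot\ell^2(k)$.

Let $e_i:Q\to B_i$ be the $i$-th projection followed by $\id\ot\ve$. It is a
homomorphism, and (\ref{trans}) gives $e_i(q)=e_j(q_0)\tau_{ji}(q_1)$ in
$B_{ij}$. Choose a linear functional $\psi$ on $Q$ with $\psi(1)=1$, and set
\[
u_i(k)=\psi(\ell^1(k))\,e_i(\ell^2(k)),\qquad
\alpha_i(k)=e_i(\ell^1(k))\,d\,e_i(\ell^2(k)).
\]
The values at $1$ are as stated. Equation (\ref{l2}) gives $u_i=u_j*\tau_{ji}$.
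By (\ref{l2}) and (\ref{l3}), we have in $B_{ij}\ot B_{ij}$
\[
e_i(\ell^1(k))\ot e_i(\ell^2(k))
=\tau_{ij}(k_1)\,e_j(\ell^1(k_2))\ot e_j(\ell^2(k_2))\,\tau_{ji}(k_3).
\]
Apply $b\ot b'\mapsto b\,db'$. The Leibniz rule and (\ref{l1}) give the formula
for $\alpha_i$. \eop

\begin{them}\label{t1}
Consider a $K$-bundle with any number of charts and any differential structure.
Let $L\subset H^+$ be an invariant subspace. Then (\ref{glue}) has a solution
with $A_i(L)=0$ for all $i$ if and only if
\[
\theta_{ij}(L)=0\quad\mbox{in }M_{ij}\mbox{ for all }i\neq j .
\]
In this case the $A_i$ can be chosen to vanish on $L_0$ as well.
\end{them}
\pf Necessity follows from (\ref{glue}), since
$\Ad_{ij}(1\ot L)\subset B_{ij}\ot L$.

For the converse we may replace $L$ by $L+L_0$. Choose a linear projection
$\sigma:H^+\to L$. We average it by means of the $u_i$, as in the Maschke type
arguments of Doi \cite{Doi}. For $h\in H^+$ write $w=\sigma(h_0)$, and define a
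left $B_i$-linear map $\sigma_i:B_i\ot H^+\to B_i\ot L$ by
\[
\sigma_i(1\ot h)=u_i(S(h_{-1})w_{-1})\ot w_0 .
\]
If $h\in L$, then $w=h_0$, and so $\sigma_i(1\ot h)=u_i(1)\ot h=1\ot h$. On an
overlap, the equation $u_i=u_j*\tau_{ji}$ and the centrality of the transition
functions give
\[
\sigma_i(1\ot h)=\tau_{ij}(h_{-2})\,u_j(S(h_{-1})w_{-2})\,\tau_{ji}(w_{-1})\ot w_0
=\Ad_{ji}\,\sigma_j\,\Ad_{ij}(1\ot h).
\]
Thus $\Ad_{ij}\sigma_i=\sigma_j\Ad_{ij}$. Write $\alpha_i$ also for
$\alpha_ip$, and set
\[
A_i=\alpha_i\circ(\id-\sigma_i).
\]
Then $A_i(L)=0$. By Lemma \ref{pu}, we have in $M_{ij}$
\[
A_i=(\alpha_j\Ad_{ij}+\theta_{ij})(\id-\sigma_i)
=A_j\Ad_{ij}+\theta_{ij}-\theta_{ij}\sigma_i .
\]
The last term vanishes because $\sigma_i$ takes values in $B_i\ot L$. \eop

We now introduce the two conditions of the classification. They involve only
$H$, $K$ and $R$. Let
\[
W=(K\ot V)/\delta(\cR_p),
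\]
and let $\bar\delta:K\ot H^+\to W$ be the $K$-linear map induced by $\delta$.

\begin{de}
The right ideal $R$ satisfies {\rm(C)} if
\[
\delta(\cR_p)=K\ot\delta(R),
\]
that is, if $\bar\delta$ vanishes on $K\ot R$. It satisfies {\rm(C$_2$)} if
there are $K$-linear maps $a_1,a_2:K\ot H^+\to W$, both vanishing on $K\ot R$,
such that
\[
\bar\delta=a_1-a_2\circ\Ad_p .
\]
\end{de}
Taking $a_2=0$ shows that (C) implies (C$_2$). If $K$ is the coordinate ring of
a linear algebraic group $G$, an element of $K\ot R$ is a polynomial map
$G\to R$, and (C) is the condition stated in the introduction.

\begin{them}\label{t2}
Let $n\geq2$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] Every $K$-bundle with $n$ charts has a connection, for every choice
of the calculi $\Gamma(B_i)$.
\item[(ii)] Every $K$-bundle with $n$ charts and commutative base has a
connection for the K\"ahler calculi on the $B_i$.
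\item[(iii)] $R$ satisfies {\rm(C)} if $n\geq3$, respectively {\rm(C$_2$)} if
$n=2$.
\end{itemize}
Under {\rm(C)}, the local connection forms can be chosen to factor through
$V/\delta(R)$.
\end{them}
\pf Clearly (i) implies (ii). We shall use the following observation. For a
$K$-bundle, $\tau_{ij}\ot\id$ intertwines $\Ad_p$ with $\Ad_{ij}$, and hence
maps $\cR_p$ into $\cR_{\tau_{ij}}$. By Proposition \ref{overlap} and
$\theta_{ij}(L_0)=0$, there is therefore a well defined map
\begin{equation}\label{om}
\omega_{ij}:W\to M_{ij},\qquad
\bar\delta(k\ot h)\mapsto\tau_{ij}(k)\theta_{ij}(h).
\end{equation}
It is $K$-linear when $K$ acts on $M_{ij}$ through $\tau_{ij}$.

\medskip\noindent{\em (C) implies (i).} Put $L=R+L_0$. Given $r\in R$, choose
$\xi\in\cR_p$ with $\xi-1\ot r\in K\ot L_0$. Then
\[
\Ad_p(1\ot r)\in\Ad_p\xi+K\ot L_0\subset K\ot L,
\]
so $L$ is invariant. Moreover,
$\theta_{ij}(r)=\omega_{ij}\bar\delta(1\ot r)=0$ in $M_{ij}$, so
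$\theta_{ij}(L)=0$. Theorem \ref{t1} gives a solution of (\ref{glue}) which
vanishes on $L$. By Proposition \ref{local} it is a connection. This also proves
the last assertion.

\medskip\noindent{\em (C$_2$) implies (i) for $n=2$.} For $i=1,2$, the map
$h\mapsto\omega_{12}a_i(1\ot h)$ is defined on $H^+/R$. Lift it along the
surjection $\Gamma^1(B_i)\to M_{12}$ to a linear map
$A_i:H^+/R\to\Gamma^1(B_i)$. Applying $\omega_{12}$ to the identity in (C$_2$)
gives $\theta_{12}=A_1-A_2\Ad_{12}$. The equation with the indices exchanged
follows by composition with $\Ad_{21}$, since
$\theta_{12}\Ad_{21}=-\theta_{21}$.

\medskip\noindent{\em (ii) implies (iii).} Let $Z=K\ot K$, and define
$x,y:H\to Z$ by $x(h)=p(h)\ot1$ and $y(h)=1\ot p(h)$. We apply (ii) to the
bundle of Lemma \ref{star} with
\[
g_1=y,\qquad g_2=x,\qquad g_i=\ve\quad(i\geq3).
\]
Here $\tau_{12}=y^{-1}*x$, and $\tau_{32}=x$ if $n\geq3$.

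Let $\rho=\id\ot\ve:Z\to K$, and make $W$ a $Z$-module through $\rho$. The map
sending $k\ot k'$ to the class of $k\ot\delta(k')$ is a derivation $Z\to W$. It
induces a $Z$-linear map $\partial:\Omega_Z\to W$ with
\[
\partial(dx(h))=0,\qquad \partial(dy(h))=\bar\delta(1\ot h)\qquad(h\in H^+).
\]
Since $\rho x=p$ and $\rho y=\ve$, we have $\rho\tau_{12}=\rho\tau_{32}=p$. From
$\theta_{12}=y^{-1}*x*d(x^{-1}*y)$ and $\theta_{32}=x*dx^{-1}$ we obtain, on
$Z\ot H^+$,
\begin{equation}\label{test}
\partial\theta_{12}=\bar\delta\circ(\rho\ot\id),\qquad\partial\theta_{32}=0 .
\end{equation}
The map $\rho\ot\id$ sends $\cR_{\tau_{12}}$ into $\cR_p$, where $\bar\delta$
vanishes. By (\ref{test}) and Proposition \ref{overlap}, $\partial$ descends to
$M_{12}$ and to $M_{32}$.

Let $(A_i)$ be a connection. Restrict $A_i(h)$ to $t_i=0$, which gives an
element of $\Omega_Z$. Define $K$-linear maps $a_i:K\ot H^+\to W$ by
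\[
a_i(1\ot h)=\partial\big(A_i(h)|_{t_i=0}\big).
\]
They vanish on $K\ot R$. Applying $\partial$ to (\ref{glue}) for the pair
$(1,2)$ gives
\[
a_1=a_2\Ad_p+\bar\delta,
\]
which is (C$_2$). If $n\geq3$, the pair $(3,2)$ gives $a_3=a_2\Ad_p$. Then
$\bar\delta=a_1-a_3$ vanishes on $K\ot R$, which is (C). \eop

\begin{co}\label{cor}
\begin{itemize}
\item[(i)] Condition {\rm(C)} holds if $R$ contains an invariant subspace $R_0$
with $\delta(R_0)=\delta(R)$. In particular it holds if the calculus is
bicovariant, and it holds if $\g\subset T$.
\item[(ii)] Suppose that a bundle satisfies
$\Ad_{ij}(1\ot R)\subset B_{ij}\ot R$ for all $i\neq j$. Then it has a
connection, for any number of charts and any calculi $\Gamma(B_i)$.
\item[(iii)] If {\rm(C)} holds, then
$\g\cap(T+g*T*g^{-1})\subset T$ for every character $g$ of $K$.
\end{itemize}
\end{co}
\pf (i) We have $K\ot R_0\subset\cR_p$. For a bicovariant calculus take $R_0=R$.
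If $\g\subset T$, then $\delta(R)=0$, and we take $R_0=0$.

(ii) For a commutative algebra $C$, consider the homomorphisms $g:H\to C$ such
that $\Ad_g$ and $\Ad_{g^{-1}}$ preserve $C\ot R$. They form a group under
convolution. They are exactly the homomorphisms which kill the elements
$X(r_2)r_1S(r_3)$ and $X(r_2)S(r_1)r_3$, for $r\in R$ and $X\in T$. This group
functor is thus represented by a commutative Hopf quotient $K$ of $H$. For this
$K$ the ideal $R$ is invariant and the bundle is a $K$-bundle. Apply (i) and
Theorem \ref{t2}.

(iii) Let $X$ belong to the intersection, and let $r\in R$. Choose
$\xi\in\cR_p$ with $\delta\xi=1\ot\delta r$, and put $r'=(g\ot\id)\xi$. Both
$r'$ and $\Ad_gr'$ lie in $R$, so $X(r')=0$. Since $\delta r'=\delta r$, we get
$X(r)=0$. \eop

\noindent Remark: The hypothesis of (ii) is the invariance assumption of
\cite[Proposition 8]{CM}. Thus the case $n=2$ of (ii) is the existence result of
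\cite{CM}.

\section{Examples}\label{s5}
In this section $K$ is the abelianization of $H$, so that Theorem \ref{t2}
concerns all bundles.

\subsection{Classical structure groups}
Let $H=K=\mathcal{O}(G)$, where $G$ is a complex linear algebraic group with
identity component $G^0$. The germ of an ideal is its localization at $H^+$.

\begin{pr}\label{class}
\begin{itemize}
\item[(i)] If $R\supset(H^+)^2$, then {\rm(C)} holds if and only if the calculus
is bicovariant.
\item[(ii)] If $R$ has the same germ as an invariant ideal $R'\subset H^+$, then
{\rm(C)} holds. This applies whenever $R+(H^+)^2=H^+$, in particular to all
finite difference calculi.
\item[(iii)] Every bundle has a connection for every differential structure if
and only if $\dim G\leq1$ or $G^0$ is central in $G$.
\end{itemize}
\end{pr}
\pf (i) Here $R=R+L_0$, and the proof of Theorem \ref{t2} shows that (C) makes
this space invariant. Invariance of $R$ means bicovariance. The converse is
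Corollary \ref{cor}(i).

(ii) Since $H$ is noetherian, there is $f\in H$ with $\ve(f)=1$, $fR\subset R'$
and $fR'\subset R$. The formula for $\Ad_p$ defines an algebra automorphism of
$K\ot H$. For $r\in R$ put
\[
\xi=(1\ot fr)\,\Ad_p^{-1}(1\ot f)\in K\ot R .
\]
Then $\Ad_p\xi\in(K\ot R')(1\ot f)\subset K\ot R$ and $\delta\xi=1\ot\delta r$.
This proves (C). If $R+(H^+)^2=H^+$, Nakayama's lemma allows $R'=H^+$.

(iii) If $\dim G\leq1$, the local ring at the unit is a field or a discrete
valuation ring. Then $R$ has the germ of $0$ or of a power of $H^+$. If $G^0$ is
central, the sum of $R$ and the ideal of $G^0$ is invariant and has the germ of
$R$. In both cases (ii) applies.

Conversely, let $\dim G\geq2$, and suppose that every $R$ satisfies (C). By (i),
every subspace of $V$ is invariant. So each $g\in G$ acts on $\g$ by a scalar
$\lambda\neq0$. Take linearly independent $X,Y\in\g$. The common kernel of $X$
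and $X*X+Y$ in $H^+$ is an ideal, and its tangent space $T$ is spanned by these
two functionals. We have $Y\notin T$, because $X*X$ does not vanish on
$(H^+)^2$. On the other hand,
\[
(\lambda^2-\lambda)Y=\lambda^2(X*X+Y)-g*(X*X+Y)*g^{-1}.
\]
Corollary \ref{cor}(iii) forces $\lambda=1$. Thus $G$ acts trivially on $\g$,
and therefore centralizes $G^0$. \eop

\noindent Example: Condition (C$_2$) is strictly weaker than (C). Let
$G=(\C^*)^2\rtimes\mathbb{Z}_2$, where $\mathbb{Z}_2$ exchanges the factors and
hence exchanges a basis $v_1,v_2$ of $V$. Let $R=H^+\cap\delta^{-1}(\C v_1)$. By
Proposition \ref{class}(i), (C) fails.

Write $K=K_0\oplus K_1$ according to the two components of $G$. Then
$\delta(\cR_p)=K_0\ot v_1$. Let $a_1(\xi)$ be the class in $W$ of the
$v_2$-component of $\delta\xi$. It vanishes on $K\ot R$. The map
$\bar\delta-a_1$ vanishes on $\Ad_p^{-1}(K\ot R)$, because the image of this
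space under $\delta$ is $(K_0\ot v_1)\oplus(K_1\ot v_2)$. So (C$_2$) holds with
$a_2=(a_1-\bar\delta)\Ad_p^{-1}$. For this calculus every bundle with two charts
has a connection, while some bundle with three charts has none.\medskip

When (C) fails, the obstruction for an individual bundle can involve all charts
at once.

\begin{pr}\label{helly}
For each $n\geq3$ there is an $SL_n$-bundle with $n$ charts and a differential
structure without connection, such that a connection exists after deleting any
one chart.
\end{pr}
\pf Let $u_{kl}$ be the matrix coordinates, and let
$R=\C(u_{11}-1)+(H^+)^2$. A linear map on $H^+/R$ with values in one-forms is a
traceless matrix of one-forms whose $(1,1)$ entry is zero.

Apply Lemma \ref{star} with $Z=\C[z,z^{-1}]$ and the K\"ahler calculi. Take
$g_1=\mathrm{diag}(z,z^{-1},1,\dots,1)$. For $i\geq2$ let $g_i$ be a constant
monomial matrix in $SL_n$ which sends the first basis vector to the $i$-th. For
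$i\neq j$, the map $\Ad_{ij}$ sends $u_{11}-1$ to some $u_{kk}-1$ with $k\neq1$.
Since $n\geq3$, the vectors $\delta(u_{11})$ and $\delta(u_{kk})$ are linearly
independent. Hence $\delta(\cR_{\tau_{ij}})=0$ and $M_{ij}=\Omega_Z$.

Equation (\ref{glue}) now says that there is one traceless matrix $a$ over
$\Omega_Z$ with
\[
A_i|_{t_i=0}=g_i^{-1}ag_i+g_i^{-1}dg_i\quad\mbox{for all }i .
\]
The conditions $(A_i)_{11}=0$ become $a_{11}=-dz/z$ and $a_{ii}=0$ for $i\geq2$.
Together they contradict $\mathrm{tr}\,a=0$. Any $n-1$ of them are satisfied by
a traceless diagonal matrix $a$. The displayed formula, taken independent of
$t_i$, then defines a connection on the bundle formed from the remaining $g_i$.
\eop

\subsection{Quantum structure groups}
Let $q\in\C^*$ not be a root of unity, and let $H=\mathcal{O}(SL_q(N))$, see
\cite{KS}. Then $K$ is the coordinate ring of the diagonal torus. The adjoint
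coaction of $K$ is the grading of $H$ by the root lattice. We regard the
elements of $U_q=U_q(\mathfrak{sl}_N)$ as functionals on $H$.

\begin{pr}
If $T$ is finite dimensional and contained in $U_q$, then {\rm(C)} holds. Hence
every $SL_q(N)$-bundle has a connection for this calculus and any calculi
$\Gamma(B_i)$.
\end{pr}
\pf Let $T_0\subset U_q$ be the span of the homogeneous components of the
elements of $T$. It is finite dimensional. Its annihilator $R_0$ in $H^+$ is
invariant and lies in $R$. By Corollary \ref{cor}(i), it suffices to prove
$\delta(R_0)=V$.

Suppose that $X\in\g$ vanishes on $R_0$. Then $X\in T_0+\C\ve\subset U_q$. Let
$D_k$ be the diagonal matrix coefficient of the highest weight vector of the
$k$-th fundamental representation. By the triangular decomposition, only the
Cartan part of $X$ contributes to $X(D_k^m)$. As a function of $m\geq0$, this
number is therefore a finite linear combination of geometric sequences. It also
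equals $mX(D_k)$, which forces $X(D_k)=0$. The $\delta(D_k)$ span $V$, so $X=0$.
\eop

\noindent Example: The hypothesis $T\subset U_q$ cannot be dropped. Let $N=2$,
with the usual generators $a,b,c,d$ and $ab=qba$. Then $K=\C[z,z^{-1}]$ with
$p(a)=z$. The degrees of $b$ and $c$ are $2$ and $-2$, and $a,d$ have degree
$0$. Let $X\in\g$ be given by $X(a)=1$. The assignment
\[
a\mapsto\begin{pmatrix}q&0\\0&1\end{pmatrix},\quad
b\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad c\mapsto0,\quad
d\mapsto\begin{pmatrix}q^{-1}&0\\0&1\end{pmatrix}
\]
defines a representation of $H$. Denote its upper left entry by $\kappa$ and its
upper right entry by $Y$. Then $Y(hk)=\kappa(h)Y(k)+Y(h)\ve(k)$, so
\[
R=\{h\in H^+:\ \kappa(h)=0,\ X(h)+Y(h)=0\}
\]
is a right ideal. Its tangent space is spanned by $\kappa-\ve$ and $X+Y$.
Evaluation on $b$ and on $(a-1)^2$ shows that $X\notin T$.

The functional $X$ is supported in degree $0$, and $Y$ in degree $2$. For
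$\xi\in\cR_p$ we therefore have in $K$
\[
X(\xi)+Y(\xi)=0,\qquad X(\xi)+z^2Y(\xi)=0 .
\]
Thus $X(\xi)=0$, and $W=K\ot V\cong K$. At $z=1$ the map $\Ad_p$ is the
identity. So (C$_2$), evaluated at $z=1$, would give $X(R)=0$, which is false.
For this two dimensional calculus on $SL_q(2)$ there is a bundle with two charts
and no connection.

\section{Final remarks}
1. Theorem \ref{t1} concerns bundles, and Lemma \ref{pu} uses the surjectivity
of the $\chi_i$. A cocycle on a complete covering need not come from a bundle.
In this respect the converse half of \cite[Proposition 3]{CM}, which we have not
used, needs an additional hypothesis.

To see this, let $B=\C\oplus U$ with $\dim U=3$ and $U^2=0$. Let
$J_1,\dots,J_4\subset U$ be lines, any three of which span $U$. Four affine
lines with these directions which meet pairwise are concurrent, because no three
of them are coplanar. Hence the covering is complete. For $H=\C[z,z^{-1}]$, any
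choice of $w_{ij}=-w_{ji}\in U/(J_i+J_j)$ gives a cocycle
$\tau_{ij}(z)=1+w_{ij}$, since all triple overlaps equal $\C$. These cocycles
form a space of dimension $6$.

If such a cocycle comes from a bundle, there is an element $f$ with coaction
$f\mapsto f\ot z$ and $\chi_1(f)=1\ot z$. By (\ref{trans}),
$\chi_i(f)=(1+v_i)\ot z$ with $v_i\in U/J_i$ and $w_{ji}=v_i-v_j$. The cocycles
of this form make up a space of dimension only $8-3=5$.\medskip

\noindent 2. Theorem \ref{t2} classifies calculi. If (C) fails, a particular
bundle may still have a connection, and Theorem \ref{t1} applied to the
invariant hull of $R$ gives a sufficient condition. We have no necessary and
sufficient condition for such a bundle beyond (\ref{glue}). Proposition
\ref{helly} shows that no test on a bounded number of charts can provide
one.\medskip

\noindent 3. As in \cite{CM}, connections are defined on the covering completion
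of the calculus. We do not claim that the connections constructed here preserve
the uncompleted calculus $\Omega^1(\cP)/\bigcap_iN_i$. Also, the test bundle in
Theorem \ref{t2} has an algebraic base. Condition (C) is sufficient for bases
which are C*-algebras, but its necessity within that class is not asserted.

\section{Appendix}
Let $K$ be a Hopf algebra with bijective antipode, and let $Q$ be a right
$K$-comodule algebra with coaction $q\mapsto q_0\ot q_1$. A strong connection
is a linear map $\ell:K\to Q\ot Q$, written $\ell(k)=\ell^1(k)\ot\ell^2(k)$,
such that $\ell(1)=1\ot1$ and
\begin{align}
\ell^1(k)\ell^2(k)&=\ve(k)1,\label{l1}\\
\ell^1(k)\ot\ell^2(k)_0\ot\ell^2(k)_1&=\ell^1(k_1)\ot\ell^2(k_1)\ot k_2,\label{l2}\\
\ell^1(k)_0\ot\ell^1(k)_1\ot\ell^2(k)&=\ell^1(k_2)\ot S(k_1)\ot\ell^2(k_2).\label{l3}
\end{align}
The existence of $\ell$ is equivalent to the principality of $Q$ \cite{BH}. For
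any algebra $C$, the comodule algebra $C\ot K$ has the strong connection
$k\mapsto(1\ot S(k_1))\ot(1\ot k_2)$.

\begin{pr}[{\cite[Theorem 3.3]{HKMZ}}]\label{hkmz}
Let $Q\to Q_i$, $i=1,\dots,n$, be surjective homomorphisms of right $K$-comodule
algebras whose kernels have zero intersection. Then $Q$ has a strong connection
if and only if every $Q_i$ has one.
\end{pr}
No distributivity of the lattice generated by the kernels is required.

\end{document}
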